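\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Eff{\overline{\mathrm{Eff}}}
\def\Pic{\mathrm{Pic}}
\def\Res{\mathrm{Res}}
\def\Spec{\mathrm{Spec}\,}
\def\Trd{\mathrm{Trd}}

\title{Universality of exceptional sets in Manin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

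\begin{document}

\begin{abstract}
Lehmann, Sengupta, and Tanimoto proved that the geometric obstructions to Manin's Conjecture lie in a thin set. We prove a converse. To every smooth projective variety $V$ over a number field $F$ we attach a polarized $F$-rational variety $X$, and we prove the thin set version of Manin's Conjecture for $X$ with an exceptional set governed by $V(F)$. The original version of the conjecture holds for $X$ if and only if $V(F)$ is not Zariski dense. In particular, the Bombieri--Lang Conjecture is equivalent to a statement about exceptional sets on rational varieties. We also show that every thin subset of projective space, away from a proper closed subset, parametrizes accumulating fibers of a rational variety satisfying the conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's Conjecture gives an asymptotic formula for the number of rational points of bounded height on a rationally connected variety, once an exceptional set has been discarded. Let $X$ be a projective variety over a number field $F$. An ample line bundle with an adelic metric $\cL=(L,\|\cdot\|)$ determines a height $H_\cL$ on $X(F)$, which we normalize relative to $F$. For $Q\subset X(F)$ we put
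\[
N(Q,\cL,T):=\#\{x\in Q\mid H_\cL(x)\leq T\}.
\]
The sets that one may discard are those of the following definition, due to Serre.

\begin{defi}
A morphism $f:Y\to X$ of integral $F$-varieties is a thin map if it is generically finite onto its image and is not birational onto $X$. A subset of $X(F)$ is thin if it is covered by finitely many sets $f(Y(F))$ with $f$ a thin map.
\end{defi}

We use the formulation of \cite[Conjecture 1.1]{LST}, restricted to ample line bundles.

\begin{conj}[Manin's Conjecture]\label{conj}
Let $X$ be a smooth projective geometrically rationally connected variety over $F$ such that $X(F)$ is not thin, and let $\cL$ be as above. There is a thin set $Z\subset X(F)$ for which
\begin{equation}\label{eq:manin}
N(X(F)\setminus Z,\cL,T)\sim c(F,Z,\cL)\,T^{a(X,L)}(\log T)^{b(F,X,L)-1}\qquad(T\to\infty).
\end{equation}
\end{conj}

The two exponents and the constant of Peyre and Batyrev--Tschinkel are recalled in Section \ref{sec:inv}. We say that the \emph{original version} holds if $Z$ can be chosen not Zariski dense, as was expected in \cite{FMT,BM}. Batyrev and Tschinkel disproved that expectation using a fibration whose fibers jump in Picard rank \cite{BT96}, and Peyre then proposed thin sets \cite{Pey03}. Further dense exceptional sets appear in \cite{Lou,BL17,LR,BHB}. Lehmann, Sengupta, and Tanimoto showed that all thin maps with larger invariants $(a,b)$ together contribute only a thin set \cite{LST}. The thin set version can fail when $L$ is only big \cite{LT}.

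Gao found the first dense exceptional set on a surface \cite{Gao22}. The accumulating curves in that example are parametrized by an elliptic curve, and their density comes from its Mordell--Weil rank. Gao went on to study Du Val del Pezzo surfaces and Fano threefolds \cite{Gao24,Gao26}, identifying in each case the varieties that parametrize the accumulating subvarieties. These results lead to a general question.

\begin{ques}\label{ques}
Which varieties can parametrize an exceptional set in Conjecture \ref{conj}? Would a class of sets smaller than that of thin sets suffice, and how hard is it to decide whether the original version holds?
\end{ques}

Our main result says that every variety occurs. The asymptotic formula is proved unconditionally, so the result concerns true exceptional sets and not only their conjectural description.

\begin{theo}\label{thm:main}
Let $V$ be a smooth projective geometrically integral variety of positive dimension over a number field $F$. There exist a smooth projective $F$-rational variety $X$, an ample line bundle $L$ with $b(F,X,L)=1$, a dense open subset $X^\circ\subset X$, and morphisms
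\[
V\xleftarrow{\ g\ }Y\xrightarrow{\ f\ }X^\circ,
\]
with $g$ dominant and $f$ finite \'etale of degree at least $2$, such that the following hold for every adelic metric on $L$. Write $a=a(X,L)$.
\begin{enumerate}[\upshape(1)]
\item $Y$ is geometrically integral, and over $\overline F$ it is birational to $V\times\bP^s$ for some $s$.
\item We have $g(Y(F))=V(F)$, and $Y(F)$ is Zariski dense if and only if $V(F)$ is.
\item Conjecture \ref{conj} holds for $(X,\cL)$ with
\[
Z=(X\setminus X^\circ)(F)\cup f(Y(F)).
\]
\item The set $f(Y(F))$ is a union of sets $P(F)$, where $P\subset X^\circ$ runs through projective subvarieties satisfying $N(P(F),\cL,T)\sim c_PT^a\log T$ with $c_P>0$.
\end{enumerate}
\end{theo}

By (4), any exceptional set for $(X,\cL)$ contains a subset of density one of each $P(F)$. So the choice in (3) is essentially forced, and we can determine exactly when the original version holds.

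\begin{theo}\label{thm:dense}
In the notation of Theorem \ref{thm:main}, the original version of Manin's Conjecture holds for $(X,\cL)$ if and only if $V(F)$ is not Zariski dense in $V$. More precisely:
\begin{enumerate}[\upshape(1)]
\item If $V(F)$ is not dense, then \eqref{eq:manin} holds with $Z$ the set of rational points of a proper closed subset of $X$.
\item If $V(F)$ is dense, then every non-empty open subset $U\subset X$ satisfies
\[
N(U(F),\cL,T)\gg_U T^a\log T,
\]
whereas the predicted order of growth is $T^a$.
\end{enumerate}
\end{theo}

Deciding the original version for rational varieties is therefore at least as hard as deciding Zariski density of rational points on arbitrary varieties. Recall that the Bombieri--Lang Conjecture denies this density for varieties of general type of positive dimension.

\begin{coro}\label{cor:BL}
For a number field $F$ the following are equivalent.
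\begin{enumerate}[\upshape(1)]
\item The Bombieri--Lang Conjecture holds over $F$.
\item Let $X$ be $F$-rational, and suppose that $(X,\cL)$ satisfies \eqref{eq:manin} with $Z$ covered by a proper closed subset and finitely many sets $f_i(Y_i(F))$, where each $f_i$ is a thin map and each $Y_i$ dominates a variety of general type of positive dimension. Then the original version holds for $(X,\cL)$.
\end{enumerate}
\end{coro}

One can also prescribe the thin set instead of the variety. The next theorem shows that the covers appearing in exceptional sets are subject to no restriction.

\begin{theo}\label{thm:thin}
Let $\Theta\subset\bP^n(F)$ be a thin set. There exist a smooth projective $F$-rational variety $X$, a morphism $\pi:X\to\bP^n$, an ample line bundle $L$, and a dense open subset $B\subset\bP^n$ with the following properties. The fibers over $B(F)$ are $F$-rational, and Conjecture \ref{conj} holds for every adelic metric on $L$. Every set $Z$ satisfying \eqref{eq:manin} contains a subset of density one of $\pi^{-1}(y)(F)$ for each $y\in\Theta\cap B(F)$.
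\end{theo}

\begin{rema}
Our polarizations are not anticanonical, and the construction does not produce Fano varieties. We do not know whether Theorem \ref{thm:main} holds with $X$ Fano, and we prove no new case of the conjecture for anticanonical heights.
\end{rema}

The source of accumulation is the jump of Picard rank from \cite{BT96}. We realize it in a family of Weil restrictions of $\bP^1$; Weil restrictions were brought into this subject by Loughran \cite{Lou}. To sum over the fibers we give a large weight to the height on the base, as Frei and Loughran did for conic bundles \cite{FL}. The difficulty in Theorem \ref{thm:main} is that the Picard rank jumps whenever a fiber of a certain cover is \emph{disconnected}, while only fibers with a \emph{rational point} are related to $V(F)$. We build a cover of a rational variety for which these two conditions agree at every rational point of the base. Its construction uses Poonen's Bertini theorem \cite{Poo04} and his description of integrality by traces of quaternions \cite{Poo09}.

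Section \ref{sec:exc} attaches a polarized variety to a finite \'etale cover and determines its exceptional set. Section \ref{sec:con} constructs the cover and proves Theorem \ref{thm:main}. Theorem \ref{thm:dense} and Corollary \ref{cor:BL} are proved in Section \ref{sec:dense}. Section \ref{sec:further} proves Theorem \ref{thm:thin} and gives examples of dimension $3$ and $4$.

\section{Exceptional sets in families of Weil restrictions}\label{sec:exc}

\subsection{Geometric invariants and the leading constant}\label{sec:inv}

Let $\Eff^1(X)\subset N^1(X)$ be the pseudo-effective cone of a smooth projective geometrically integral variety $X$ over $F$.

\begin{defi}
For an ample line bundle $L$ on $X$, set
\[
a(X,L):=\min\{t\in\bR\mid K_X+tL\in\Eff^1(X)\}.
\]
The integer $b(F,X,L)$ is the codimension of the smallest supported face of $\Eff^1(X)$ that contains $K_X+a(X,L)L$.
\end{defi}

Suppose that the canonical map of $K_X+a(X,L)L$ is a fibration whose general fibers are Fano, with $a(X,L)L$ restricting to their anticanonical class. The constant of Batyrev and Tschinkel is then the sum of Peyre's constants of the fibers \cite{BT98}; see also \cite{FL}. When $Z$ is a union of fibers, $c(F,Z,\cL)$ is the sum over the remaining fibers. This is the only case we need.

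\subsection{Weil restrictions of the projective line}

For a number field $K$, let $H_K$ be the standard height on $\bP^1(K)$ relative to $K$. We use two known results.

\begin{theo}[{\cite{FMT}, \cite[Section 6]{Pey95}}]\label{thm:flag}
Let $K_1,\dots,K_r$ be finite extensions of $F$ and let $P=\prod_i\Res_{K_i/F}\bP^1$. For every adelic metric on $-K_P$, the number of points of $P(F)$ of height at most $T$ is asymptotic to $cT(\log T)^{r-1}$, where $c>0$ is Peyre's constant. Proper closed subsets of $P$ contribute $o(T(\log T)^{r-1})$.
\end{theo}

Indeed, $P$ is the flag variety of the quasi-split group $\prod_i\Res_{K_i/F}\mathrm{SL}_2$ and has Picard rank $r$. The last assertion follows from Peyre's equidistribution theorem for such varieties; see also \cite[Theorem 1.2]{BL19}.

\begin{theo}[{\cite{Sch,LM}}]\label{thm:unif}
For every integer $e\geq1$ there is a constant $C_e$ such that
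\[
\#\{x\in\bP^1(K)\mid H_K(x)\leq T\}\leq C_eT^2
\]
for all number fields $K$ of degree $e$ over $\bQ$ and all $T>0$.
\end{theo}

\subsection{The polarized variety attached to a cover}\label{sec:pol}

For the rest of this section, $B$ is a smooth quasi-projective $F$-rational variety of positive dimension, and $W\to B$ is a finite \'etale morphism of degree $d$ with $W$ integral. Put
\[
X^\circ:=\Res_{W/B}(\bP^1_W).
\]
\'Etale locally on $B$ this is $B\times(\bP^1)^d$. It contains the vector bundle $\Res_{W/B}(\bA^1_W)$ as a dense open subset, so it is $F$-rational. If $y\in B(F)$ and $W_y=\Spec(K_1\times\dots\times K_r)$, then the fiber over $y$ is
\[
X_y=\prod_{i=1}^r\Res_{K_i/F}\bP^1.
\]
We write $r(y)=r$.

The symmetrization $(\bP^1)^d\to\mathrm{Sym}^d\bP^1=\bP^d$ descends to a finite morphism $X^\circ\to B\times\bP^d$. Choose a smooth projective compactification $\overline B$ of $B$ and a very ample divisor $A$ on it. Let $X_0$ be the normalization of $\overline B\times\bP^d$ in the function field of $X^\circ$. Resolve $X_0$ by blow-ups with centers disjoint from $X^\circ$. We obtain a smooth projective variety $X\supset X^\circ$ with morphisms
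\[
\pi:X\to\overline B,\qquad\psi:X\to\bP^d,\qquad\pi^{-1}(B)=X^\circ,
\]
and an effective divisor $E$ supported on $X\setminus X^\circ$ such that $-E$ is ample over $X_0$.

Let $M=\psi^*\cO(1)$. Since $M+\pi^*A$ is the pullback of an ample class on $X_0$, we can fix $k\geq1$ such that $k(M+\pi^*A)-E$ is ample. Then
\begin{equation}\label{eq:L}
L:=kM+m\,\pi^*A-E
\end{equation}
is ample for all $m\geq k$. We take $m$ large enough for the next two lemmas.

\begin{lemm}\label{lem:ab}
For large $m$ we have $a(X,L)=2/k$ and $b(F,X,L)=1$, and $\pi$ is birational to the canonical map of $K_X+a(X,L)L$.
\end{lemm}

\begin{proof}
Call a divisor vertical if none of its components dominates $\overline B$. A vertical prime divisor lies in the pullback of a member of $|jA|$ for some $j$. Hence for each vertical $\bQ$-divisor $D$ and all large $t$, the divisor $t\pi^*A+D$ is $\bQ$-linearly equivalent to an effective vertical divisor.

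On the geometric generic fiber $(\bP^1)^d$, the class $M$ restricts to $\cO(1,\dots,1)$. The monodromy permutes the factors transitively because $W$ is integral. So $M$ generates the Picard group of the generic fiber, and $\Pic(X)$ is generated by $M$ and vertical divisors. Moreover, $K_X+2M$ is linearly equivalent to a vertical divisor. For large $m$ it follows that
\begin{equation}\label{eq:adj}
K_X+\tfrac2kL\sim_\bQ\pi^*A+D
\end{equation}
with $D$ effective and vertical.

Let $\gamma:N^1(X)\to\bR$ be intersection with a line of one ruling of a general geometric fiber. Such lines cover $X$, so $\gamma\geq0$ on $\Eff^1(X)$. The functional $\gamma$ vanishes on vertical classes and $\gamma(M)=1$. Thus the vertical classes span $\ker\gamma$. Since $\gamma(K_X+tL)=tk-2$, equation \eqref{eq:adj} gives $a(X,L)=2/k$.

The class \eqref{eq:adj} lies in the supported face $\Eff^1(X)\cap\ker\gamma$. Any face containing this class contains $\pi^*A$, and hence every vertical prime divisor. So $b(F,X,L)=1$. Finally, the sections of multiples of \eqref{eq:adj} include those pulled back from $\overline B$, and their ratios are constant on general fibers. This proves the last assertion.
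\end{proof}

From now on $a=2/k$, and $L$ carries an arbitrary adelic metric.

\begin{lemm}\label{lem:bound}
For large $m$ there are numbers $w_y\geq0$ with $\sum_{y\in B(F)}w_y<\infty$ such that
\[
N(X_y(F),\cL,T)\leq w_yT^a
\]
for all $T>0$ and all $y\in B(F)$ with $r(y)=1$.
\end{lemm}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $\overline B\setminus B$. Choose $j$ with $\mathcal I^j\cO_X\subset\cO_X(-E)$, and then $m_0$ such that $\mathcal I^j(m_0A)$ is globally generated. The linear system $|m_0\pi^*A-E|$ has no base point on $X^\circ$, so an associated height is bounded below on $X^\circ(F)$ by a positive constant. By \eqref{eq:L},
\[
H_\cL(x)\gg H(\psi(x))^k\,H_A(\pi(x))^{m-m_0}\qquad(x\in X^\circ(F)).
\]
Here $H$ is the standard height on $\bP^d(F)$, and $H_A$ is the height given by the embedding $|A|$.

Suppose that $\pi(x)=y$ and $W_y=\Spec K$ for a field $K$, so that $x$ is a point of $\bP^1(K)$. The binary form $\psi(x)$ is the product of the $d$ linear forms vanishing at the conjugates of $x$. Gelfond's inequality \cite[Theorem 1.6.13]{BG} gives $H(\psi(x))\gg H_K(x)$, with a constant depending only on $d$ and $[F:\bQ]$. Since $[K:\bQ]$ does not depend on $y$, Theorem \ref{thm:unif} yields
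\[
N(X_y(F),\cL,T)\ll T^{2/k}H_A(y)^{-2(m-m_0)/k}
\]
uniformly in $y$ and $T$. There are $O(T^h)$ points $y$ with $H_A(y)\leq T$, where $h=h^0(\overline B,A)$. So it suffices to have $2(m-m_0)/k>h$.
\end{proof}

\subsection{The exceptional set}

Define
\[
R:=\{y\in B(F)\mid W_y\text{ is disconnected}\}.
\]
On a fiber $X_y$ with $y\in B(F)$, the function $H_\cL^{a}$ is the height of an adelic metric on $-K_{X_y}$. Theorem \ref{thm:flag} therefore gives
\begin{equation}\label{eq:fiber}
N(X_y(F),\cL,T)\sim c_yT^a(\log T)^{r(y)-1},\qquad c_y>0,
\end{equation}
and $c_y$ is Peyre's constant when $r(y)=1$.

\begin{prop}\label{prop:count}
With the notation above, the following hold.
\begin{enumerate}[\upshape(1)]
\item For every non-empty set $S\subset B(F)\setminus R$, the series $\sum_{y\in S}c_y$ converges and
\[
N\Bigl(\bigcup_{y\in S}X_y(F),\cL,T\Bigr)\sim\Bigl(\sum_{y\in S}c_y\Bigr)T^a.
\]
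\item Conjecture \ref{conj} holds for $(X,\cL)$ with $Z=(X\setminus X^\circ)(F)\cup\bigcup_{y\in R}X_y(F)$.
\item If $Z'\subset X(F)$ satisfies $N(X(F)\setminus Z',\cL,T)=O(T^a)$, then for every $y\in R$
\[
\lim_{T\to\infty}\frac{N(Z'\cap X_y(F),\cL,T)}{N(X_y(F),\cL,T)}=1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $y\in S$, the function $T^{-a}N(X_y(F),\cL,T)$ tends to $c_y$ and is bounded by $w_y$. Dominated convergence proves (1).

The set $R$ is thin in $B(F)$ by \cite[Section 3.3]{Ser}. The generic fiber of $\pi$ is geometrically integral, so dominant thin maps to $B$ pull back to thin maps to $X$. Hence $Z$ is thin. Since $B$ and $X$ are $F$-rational, Hilbert's irreducibility theorem shows that $B(F)\setminus R$ is non-empty and that $X(F)$ is not thin. Now (2) follows from Lemma \ref{lem:ab} and from (1) with $S=B(F)\setminus R$.

For $y\in R$ we have $r(y)\geq2$, so (3) follows from \eqref{eq:fiber}.
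\end{proof}

\section{Construction of the examples}\label{sec:con}

Let $V$ be as in Theorem \ref{thm:main} and let $n=\dim V$. The goal of this section is the following cover.

\begin{prop}\label{prop:cover}
There exist a smooth quasi-projective $F$-rational variety $B$, a finite \'etale morphism $W\to B$ of degree $d\geq3$, and a dominant morphism $W\to V$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item $W$ is geometrically integral, and over $\overline F$ it is birational to the product of $V$ and a projective space.
\item For every $y\in B(F)$, the fiber $W_y$ is disconnected if and only if it has an $F$-point.
\item The map $W(F)\to V(F)$ is surjective, and $W(F)$ is Zariski dense if and only if $V(F)$ is.
\end{enumerate}
\end{prop}

We will use the following observation several times. Let $S\to S'$ be a flat morphism of $F$-schemes of finite type. If rational points are dense in the fibers over a dense set of rational points of $S'$, then $S(F)$ is dense. This holds because flat morphisms are open.

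Fix a projective embedding of $V$. Choose distinct primes $\fp,\fq$ of $F$, not dividing $2$, whose residue fields are large enough for Lemma \ref{lem:trace} below. We also require that $V$ have smooth, geometrically integral reduction $V_\kappa$ over the residue field $\kappa$ of $\fp$, with $V_\kappa(\kappa)\neq\emptyset$. By the Lang--Weil estimate, these conditions exclude only finitely many primes. Let $\cO\subset F$ be the ring of elements integral at both $\fp$ and $\fq$. Choose $\varpi\in\cO$ which is a uniformizer at $\fp$ and a unit at $\fq$.

\subsection{Complete intersections with prescribed splitting}

\begin{lemm}\label{lem:finite}
There are positive integers $e_1,\dots,e_n$ and $d\geq3$ with the following property. For every $\xi\in V_\kappa(\kappa)$ there is a tuple $\sigma_\xi$ of forms over $\kappa$ of degrees $e_1,\dots,e_n$ whose zero scheme on $V_\kappa$ is reduced and consists of $\xi$ and one closed point of degree $d-1$.
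\end{lemm}

\begin{proof}
By \cite[Theorem 3.3]{Poo04}, a smooth projective variety of positive dimension over a finite field has a smooth hypersurface section through any finite set of closed points. Such a section is geometrically connected if the variety is geometrically connected of dimension at least $2$. Applying this $n-1$ times, we find forms of some degrees $e_1,\dots,e_{n-1}$ that cut out a smooth geometrically integral curve $C\subset V_\kappa$ containing $V_\kappa(\kappa)$.

Every divisor class of sufficiently large degree $\delta$ on $C$ contains a closed point. Indeed, by Weil's theorem for the $L$-functions of unramified characters, the number of closed points in the class is $q^\delta/(h\delta)+O_C(q^{\delta/2})$, where $q=\#\kappa$ and $h=\#\Pic^0(C)$; see \cite[Chapter 9]{Ros}.

Take $e_n$ large and put $d=e_n\deg C$. For each $\xi$ the class of $\cO_C(e_n)(-\xi)$ contains a closed point $P_\xi$, of degree $d-1\geq2$. Forms of degree $e_n$ surject onto $H^0(C,\cO_C(e_n))$, so one of them cuts out the divisor $\xi+P_\xi$. Together with the equations of $C$, it gives $\sigma_\xi$.
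\end{proof}

Let $\bA$ be the affine space of tuples of forms of degrees $e_1,\dots,e_n$, with the coefficients as coordinates. Put
\[
\Omega:=\{\sigma_\xi\mid\xi\in V_\kappa(\kappa)\}\subset\bA(\kappa),\qquad
\Sigma:=\{\sigma\in\bA(\cO)\mid\sigma\bmod\fp\in\Omega\}.
\]
The incidence variety
\[
I:=\{(\sigma,v)\in\bA\times V\mid\sigma(v)=0\}
\]
is a vector bundle over $V$ and is proper over $\bA$. Let $\bA^\circ\subset\bA$ be the largest open subset over which $I$ is finite \'etale. We write $I_\sigma\subset V$ and $I_v\subset\bA$ for the fibers of the two projections.

\begin{lemm}\label{lem:Sigma}
The set $\Sigma$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item Every $\sigma\in\Sigma$ lies in $\bA^\circ(F)$. The scheme $I_\sigma$ has degree $d$, and it is disconnected if and only if it has an $F$-point.
\item For every $v\in V(F)$, the set $\Sigma\cap I_v(F)$ is Zariski dense in $I_v$.
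\end{enumerate}
\end{lemm}

\begin{proof}
(1) Consider the zero scheme of $\sigma$ on the smooth projective model of $V$ over the ring of integers of $F_\fp$. It is defined by $n$ equations and its special fiber is \'etale. By the Jacobian criterion and properness, it is finite \'etale. The same criterion shows that $I\to\bA$ is \'etale along $I_\sigma$, so $\sigma\in\bA^\circ(F)$.

By Hensel's lemma, $I_\sigma\otimes F_\fp$ has exactly two closed points, of degrees $1$ and $d-1$. If $I_\sigma$ is disconnected, its components must have these same degrees, so it has an $F$-point. The converse holds because $d>1$.

(2) Choose $\fp$-integral homogeneous coordinates for $v$, with the $j$-th coordinate equal to $1$, and let $\xi$ be the reduction of $v$. Lift $\sigma_\xi$ to a tuple $(h_1,\dots,h_n)\in\bA(\cO)$. The forms $h_i-h_i(v)x_j^{e_i}$ vanish at $v$, are $\fp$-integral, and reduce to $\sigma_\xi$. Multiply them by an element of $\cO$ which is congruent to $1$ modulo $\fp$ and divisible by a high power of $\fq$. This gives some $\sigma\in\Sigma\cap I_v(F)$. The set $\sigma+\varpi\bigl(I_v(F)\cap\bA(\cO)\bigr)$ lies in $\Sigma$ and is dense in the linear space $I_v$.
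\end{proof}

\subsection{A rational variety detecting integrality}

Our next task is to write $\Sigma$ as the image of all the rational points of a rational variety. Let $D$ be the quaternion algebra over $F$ ramified exactly at $\fp$ and $\fq$. Let $G$ be the algebraic group of its elements of reduced norm $1$, and define
\[
\tau:G\times G\to\bA^1,\qquad\tau(g_1,g_2)=\Trd(g_1)+\Trd(g_2).
\]
The description of the image of $\tau$ below follows \cite[Section 2]{Poo09}. We give a proof because we also need density in the fibers.

\begin{lemm}\label{lem:trace}
If the residue fields at $\fp$ and $\fq$ are sufficiently large, then the following hold.
\begin{enumerate}[\upshape(1)]
\item $G\times G$ is $F$-rational, and $\tau$ is flat with geometrically irreducible fibers. Over $\overline F$, a dense open subset of $G\times G$ is isomorphic to $\bA^1\times\bA^3\times\mathbb G_m^2$, with $\tau$ the first projection.
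\item We have $\tau(G(F)\times G(F))=\cO$, and rational points are Zariski dense in $\tau^{-1}(c)$ for every $c\in\cO$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The variety $G$ is a smooth affine quadric with a rational point, so it is $F$-rational. The map $\tau$ is flat because it is a non-constant map from an integral variety to a smooth curve.

Over $\overline F$ we have $G=\mathrm{SL}_2$. On the open set where both upper right entries are non-zero, those two entries and the four diagonal entries are coordinates, and $\tau$ is the sum of the diagonal entries. This gives the stated isomorphism. The complement consists of two irreducible divisors, and $\tau$ is non-constant on each. So no component of a fiber lies in the complement, and the fibers are irreducible.

(2) In a division algebra over a non-archimedean local field, elements of reduced norm $1$ have integral reduced trace. Thus $\tau$ maps rational points into $\cO$.

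Let $c\in\cO$, and let $\chi$ be the quadratic character of one of the two residue fields, say $\mathbb F_q$. The number of $t\in\mathbb F_q$ for which $t^2-4$ and $(c-t)^2-4$ are both non-squares is
\[
\frac14\sum_{t\in\mathbb F_q}\bigl(1-\chi(t^2-4)\bigr)\bigl(1-\chi((c-t)^2-4)\bigr)+O(1)\ \geq\ \frac q4-O(\sqrt q),
\]
with absolute implied constants. Here we use Weil's bound for each character sum, unless the product of the two quadratics is a square, in which case its character sum is non-negative. So such a $t$ exists when $q$ is large. By the Chinese remainder theorem, there are infinitely many $t\in\cO$ such that $t^2-4$ and $(c-t)^2-4$ are non-squares in both $F_\fp$ and $F_\fq$.

For such a $t$, the field $F(\sqrt{t^2-4})$ splits $D$, so it embeds in $D$. A root of $x^2-tx+1$ then gives an element of $G(F)$ of reduced trace $t$. The locus $\{\Trd=t\}\subset G$ is therefore a smooth affine quadric surface with a rational point, and its rational points are dense. The same holds for $c-t$. Hence the closure of the rational points of the irreducible fivefold $\tau^{-1}(c)$ contains infinitely many distinct fourfolds, and it is the whole fiber.
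\end{proof}

\subsection{The cover}

Every map $\bA(\kappa)\to\bA(\kappa)$ is given by polynomials. We may therefore choose a polynomial map $\Phi:\bA\to\bA$ with coefficients in $\cO$ whose reduction maps $\bA(\kappa)$ into $\Omega$ and fixes each point of $\Omega$. Put $\Gamma=(G\times G)^{2\dim\bA}$. Applying $\tau$ to each factor gives a morphism $\Gamma\to\bA\times\bA$. Let $\beta$ be the composite
\[
\beta:\Gamma\longrightarrow\bA\times\bA\xrightarrow{\ \theta\ }\bA,\qquad\theta(u,u')=\Phi(u)+\varpi u'.
\]
The map $(u,u')\mapsto(u,\theta(u,u'))$ is an automorphism of $\bA\times\bA$ over $F$. By Lemma \ref{lem:trace}(1), the morphism $\beta$ is flat and surjective with geometrically irreducible fibers. Over $\overline F$, its restriction to a dense open subset is the projection from the product of $\bA$ and a rational variety.

\begin{lemm}\label{lem:beta}
We have $\beta(\Gamma(F))=\Sigma$, and rational points are Zariski dense in $\beta^{-1}(\sigma)$ for every $\sigma\in\Sigma$.
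\end{lemm}

\begin{proof}
A rational point of $\Gamma$ maps to a pair $(u,u')\in\bA(\cO)^2$. Then $\theta(u,u')\equiv\Phi(u)\pmod\fp$, so $\theta(u,u')\in\Sigma$.

Conversely, let $\sigma\in\Sigma$. The coordinate $u$ identifies $\theta^{-1}(\sigma)$ with $\bA$. For $u$ in the dense set $\sigma+\varpi\bA(\cO)$ we have $\Phi(u)\equiv\sigma\pmod\fp$, so $u'=(\sigma-\Phi(u))/\varpi$ lies in $\bA(\cO)$. By Lemma \ref{lem:trace}(2), the fiber of $\Gamma$ over each such $(u,u')$ has dense rational points. We conclude by the flatness of $\beta^{-1}(\sigma)\to\theta^{-1}(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Put $B=\beta^{-1}(\bA^\circ)$ and $W=B\times_\bA I$. The variety $B$ is a dense open subset of the $F$-rational variety $\Gamma$. By Lemmas \ref{lem:Sigma}(1) and \ref{lem:beta}, we have $B(F)=\Gamma(F)$, and $W\to B$ is finite \'etale of degree $d$.

(1) The scheme $W$ is smooth and is open in $\Gamma\times_\bA I$. The latter is flat and surjective over the geometrically integral variety $I$, with geometrically irreducible fibers. So $W$ is geometrically integral and dominates $V$. Over $\overline F$ it is birational to the product of $I$ and a rational variety, and $I$ is a vector bundle over $V$.

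(2) For $y\in B(F)$ we have $W_y=I_{\beta(y)}$ with $\beta(y)\in\Sigma$. Apply Lemma \ref{lem:Sigma}(1).

(3) Let $v\in V(F)$. By Lemma \ref{lem:Sigma}(2) there is some $\sigma\in\Sigma$ vanishing at $v$, and by Lemma \ref{lem:beta} we have $\sigma=\beta(y)$ for some $y\in B(F)$. Then $(y,v)\in W(F)$ lies over $v$.

Suppose that $V(F)$ is dense. By Lemma \ref{lem:Sigma}(2), the points $(\sigma,v)\in I(F)$ with $\sigma\in\Sigma$ are dense in $I$. The fiber of $\Gamma\times_\bA I\to I$ over such a point is $\beta^{-1}(\sigma)$, which has dense rational points. By flatness $W(F)$ is dense. The converse holds because $W\to V$ is dominant.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Section \ref{sec:pol} to the cover of Proposition \ref{prop:cover}. This gives $X$, $X^\circ$ and $L$, with $b(F,X,L)=1$ by Lemma \ref{lem:ab}. Put $Y=W\times_BX^\circ$. Let $f$ be the second projection and let $g$ be the composite $Y\to W\to V$.

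The morphism $Y\to W$ is smooth, and $Y$ contains a vector bundle over $W$ as a dense open subset. So (1) and (2) follow from Proposition \ref{prop:cover}(1) and (3). By Proposition \ref{prop:cover}(2), the set $R$ is exactly the image of $W(F)$. Therefore
\[
f(Y(F))=\bigcup_{y\in R}X_y(F),
\]
and (3) is Proposition \ref{prop:count}(2). The proof of Lemma \ref{lem:Sigma}(1) shows that $r(y)=2$ for all $y\in R$. Hence (4) follows from \eqref{eq:fiber} with $P=X_y$.
\end{proof}

\section{Zariski density of the exceptional set and the original conjecture}\label{sec:dense}

\subsection{Zariski density of the exceptional set}

We first treat an arbitrary cover.

\begin{prop}\label{prop:crit}
Let $W\to B$, $(X,\cL)$ and $R$ be as in Section \ref{sec:exc}.
\begin{enumerate}[\upshape(1)]
\item If $R$ is not Zariski dense in $B$, then \eqref{eq:manin} holds with $Z$ the set of rational points of a proper closed subset of $X$.
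\item If $R$ is Zariski dense, then $N(U(F),\cL,T)\gg_UT^a\log T$ for every non-empty open subset $U\subset X$. In particular, the original version fails.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B'\subset B$ be the complement of the closure of $R$. The set $B'(F)$ is non-empty because $B$ is $F$-rational. Proposition \ref{prop:count}(1) with $S=B'(F)$ gives \eqref{eq:manin} for the closed set $X\setminus\pi^{-1}(B')$.

(2) The image $\pi(U\cap X^\circ)$ is open and non-empty, so it contains some $y\in R$. Then $U\cap X_y$ is a dense open subset of $X_y$. By \eqref{eq:fiber} and the last assertion of Theorem \ref{thm:flag}, it contains $\gg T^a\log T$ points of height at most $T$. The complement of a non-dense set $Z$ contains some $U(F)$, so no such $Z$ satisfies \eqref{eq:manin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For the cover of Proposition \ref{prop:cover}, the set $R$ is the image of $W(F)$ under a finite surjective morphism of irreducible varieties. So $R$ is dense if and only if $W(F)$ is dense, that is, if and only if $V(F)$ is dense. Now apply Proposition \ref{prop:crit}.
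\end{proof}

\subsection{The Bombieri--Lang Conjecture}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
Assume (1). In the situation of (2), none of the sets $Y_i(F)$ is dense. Since $\dim Y_i\leq\dim X$, the set $Z$ is not dense, and the original version holds.

Assume (2), and let $V$ be a variety of general type of positive dimension. Density of rational points is a birational invariant, so we may take $V$ smooth and projective. The pair $(X,\cL)$ of Theorem \ref{thm:main} satisfies the hypothesis of (2), because $Y$ dominates $V$. So the original version holds for it, and $V(F)$ is not dense by Theorem \ref{thm:dense}.
\end{proof}

\section{Further examples}\label{sec:further}

\subsection{Prescribed thin sets}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
There are a dense open subset $B\subset\bP^n$ and finitely many connected finite \'etale covers $W_i\to B$, each of degree at least $2$, such that the images of the sets $W_i(F)$ cover $\Theta\cap B(F)$. Let $W$ be a connected component of their fiber product over $B$. It surjects onto each $W_i$. For $y\in\Theta\cap B(F)$, some fiber $(W_i)_y$ has a rational point and is thus disconnected. Hence $W_y$ is disconnected, and $\Theta\cap B(F)\subset R$. Apply Section \ref{sec:pol} with $\overline B=\bP^n$. The theorem follows from Proposition \ref{prop:count}(2) and (3).
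\end{proof}

\subsection{Examples of small dimension}

The variety in Theorem \ref{thm:main} has large dimension, and its construction depends on $F$. Both drawbacks disappear for double and triple covers.

\begin{prop}\label{prop:small}
Let $V$ be a geometrically integral $F$-variety of dimension $n\geq1$ with a dominant rational map to $\bP^n$ of degree $d\in\{2,3\}$. There is a smooth projective $F$-rational variety $X$ of dimension $n+d$, with an ample line bundle $L$, such that the following holds over every finite extension $F'/F$ and for every adelic metric. Conjecture \ref{conj} is true for $(X_{F'},L)$, and the original version is true if and only if $V(F')$ is not Zariski dense.
\end{prop}

\begin{proof}
Let $W\subset V$ be a dense open subset which is finite \'etale over an open subset $B\subset\bP^n$, and form $(X,L)$ as in Section \ref{sec:pol}. The variety $W_{F'}$ is integral, and the conditions imposed on $k$ and $m$ are preserved by extending the ground field. So Section \ref{sec:exc} applies over $F'$. A finite \'etale $F'$-scheme of degree $2$ or $3$ is disconnected exactly when it has an $F'$-point. Thus $R$ is the image of $W(F')$, and we conclude by Propositions \ref{prop:count} and \ref{prop:crit}.
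\end{proof}

\begin{exam}
Each elliptic curve gives a rational threefold for which the original version fails exactly over the fields where the curve has positive rank. This parallels the role of the elliptic curve in \cite{Gao22}. Here the failure is in the order of growth, it occurs for every metric, and the thin set version is proved.
\end{exam}

\begin{exam}
A del Pezzo surface of degree $1$ is a double cover of $\bP(1,1,2)$, so it gives a rational fourfold. The surface has Zariski dense rational points if and only if the original version fails for this fourfold. Likewise, a K3 surface which is a double cover of $\bP^2$ has potentially dense rational points if and only if the original version fails for its fourfold over some number field.
\end{exam}

\end{document}
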